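\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator\Der{Der}
\DeclareMathOperator\loz{loz}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Pf{Pf}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\fp{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\bc{\mathbf c}
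\newcommand\nil{\mathrm{nil}}

\begin{document}

\title[Poisson centers and log-ozone groups]
{Canonical modules of Poisson centers and the order of the log-ozone group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Gaddis, Won, and Zhang attached a log-ozone group to a Poisson
algebra in positive characteristic. They studied when the center of a
unimodular polynomial Poisson algebra is Gorenstein, and asked whether the
order of the group is at most the rank over the center.

We compute the canonical module of the center of every polynomial Poisson
algebra in positive characteristic. We determine the centers of all graded
structures in three variables. They are always Cohen--Macaulay, but one
unimodular structure has a non-Gorenstein center, which corrects an earlier
statement. The Cohen--Macaulay property fails from four variables on. We
also prove that the largest order of the log-ozone group of a graded
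structure in $n\geq3$ variables is exactly $p^{2n-3}$, and we characterize
skew-symmetric structures by a single equality.
\end{abstract}

\subjclass[2020]{17B63, 13H10, 13N15, 13C20}
\keywords{Poisson center, canonical module, modular derivation, log-ozone group}

\maketitle

\section*{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$,
and $P=\kk[x_1,\dots,x_n]$ is a polynomial Poisson algebra with Poisson
center $Z$. We call $P$ \emph{graded} if every $\{x_i,x_j\}$ is a quadratic
form. The subring $C=\kk[x_1^p,\dots,x_n^p]$ always lies in $Z$.

A nonzero element $f\in P$ is \emph{Poisson normal} if
$\delta_f=f^{-1}\{-,f\}$ maps $P$ to itself. Chan, Gaddis, Won, and Zhang
\cite{CGWZ} call the additive group of these derivations the
\emph{log-ozone group} $\loz(P)$. It is a Poisson counterpart of their
ozone group of an Artin--Schelter regular algebra \cite{CGWZ3}. For
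$\delta\in\loz(P)$, put
\[P_\delta=\{0\}\cup\{f\in P\setminus\{0\}:\delta_f=\delta\}.\]
The \emph{modular derivation} is $\phi(a)=\sum_j\partial_j\{a,x_j\}$, and
$P$ is \emph{unimodular} if $\phi=0$. (Our sign is that of
\cite[Lemma 3.1]{CGWZ}.) Two families will appear often.

\begin{definition}
For an alternating matrix $\bc$, the \emph{skew-symmetric} algebra $P_\bc$
has $\{x_i,x_j\}=c_{ij}x_ix_j$. For $\Omega\in\kk[x_1,x_2,x_3]$, the algebra
$P_\Omega$ has $\{x_i,x_j\}=\partial_k\Omega$ for each cyclic permutation
$(i,j,k)$ of $(1,2,3)$.
\end{definition}

In \cite[Theorems 3.5 and 4.3]{CGWZ}, the center of a unimodular graded
algebra $P$ is stated to be Gorenstein when $P=P_\bc$, and when $n=3$ and
$p>3$. Our first result gives the exact relation between $\phi$ and the
canonical module $\omega_Z$, with no restriction on $n$, $p$, or the
bracket. It involves a polynomial $J$ that we call an \emph{ozone Pfaffian}
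(Definition~\ref{def:J}). If the matrix $(\{x_i,x_j\})$ has rank $2m$ and
$\rk_Z(P)=p^{2m}$, then $J$ is just the greatest common divisor of its
principal Pfaffians of size $2m$.

\begin{thmintro}[Theorem \ref{thm:can}]\label{A}
For every polynomial Poisson algebra $P$, both $\phi$ and $\delta_J$ belong
to $\loz(P)$, and $\omega_Z\cong P_{\delta_J-\phi}$. This module is free if
and only if $\phi=\delta_J$. Hence, for graded $P$, the center is Gorenstein
if and only if it is Cohen--Macaulay and $\phi=\delta_J$.
\end{thmintro}

Whether $\phi\in\loz(P)$ was asked in \cite[Question 5.9]{CGWZ}. In
particular, $\loz(P)=0$ always forces $P$ to be unimodular, which was known
for graded $P$ with $n=3$ and $p>3$ \cite[Theorem 4.7]{CGWZ}.

Theorem \ref{A} is proved in Section \ref{sec:can}. The identity behind
$\phi\in\loz(P)$ is modeled on Pereira's construction of invariant
hypersurfaces of vector fields \cite{Pe}. Rings of constants of derivations
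have been studied in \cite{AA,Po1,Sa}, among other places. The usual
adjunction formula for such rings \cite[Proposition 4.2.3]{Po1} gives the
pullback of the canonical class to $P$. That pullback is trivial here, so we
have to compute the class itself.

In Section \ref{sec:centers} we turn to graded algebras. Write
$\langle a\rangle\in\{0,\dots,p-1\}$ for the residue of $a$ modulo $p$.

\begin{thmintro}[Theorem \ref{thm:three}]\label{B}
Let $P$ be graded with $n=3$ and nonzero bracket, and let $p$ be arbitrary.
Either $Z=C$, or
\[Z=\bigoplus_{j=0}^{p-1}C\,f_1^{\langle ja_1\rangle}\cdots
f_l^{\langle ja_l\rangle}\]
for pairwise coprime irreducible forms $f_i$ with $\sum\deg f_i\leq3$ and
integers $0<a_i<p$. Thus $Z$ is Cohen--Macaulay. It is Gorenstein if and
only if $Z=C$ or $a_1=\dots=a_l$. If $P$ is unimodular, then $Z$ fails to be
Gorenstein exactly when $p>2$ and $P\cong P_{x_1^2x_2}$.
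\end{thmintro}

This settles \cite[Question 5.3]{CGWZ} for generators of degree one. It also
shows that \cite[Theorem 4.3]{CGWZ} is not correct as stated, since
$P_{x_1^2x_2}$ has to be excluded. Example \ref{ex:cusp} checks this by hand.
The next result shows that the Cohen--Macaulay condition in Theorem \ref{A}
cannot be dropped.

\begin{thmintro}[Theorem \ref{thm:nonCM}]\label{C}
For every $p$ and every $n\geq4$, there is a graded $P$ whose center is not
Cohen--Macaulay. If $n\geq5$ or $p\notin\{3,5,7\}$, then $P$ can be chosen
unimodular with $\omega_Z\cong Z$.
\end{thmintro}

So unimodularity implies a Gorenstein center for all graded structures in
$n$ variables precisely when $n\leq2$ or $(n,p)=(3,2)$.

Section \ref{sec:order} concerns the following problem.

\begin{question}[{\cite[Question 0.3]{CGWZ}}]\label{q:rank}
Does $|\loz(P)|\leq\rk_Z(P)$ hold for graded $P$?
\end{question}

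The group $\loz(P)$ is finite by a general theorem of Bonnet on invariant
hypersurfaces of derivations \cite{Bo}. We find its largest possible order.

\begin{thmintro}[Theorem \ref{thm:bound} and Corollary \ref{cor:rank}]\label{D}
If $P$ is graded and $n\geq3$, then $|\loz(P)|\leq p^{2n-3}$. The bound is
attained for every $p$ and every $n\geq3$. Question \ref{q:rank} has a
positive answer for $n\leq3$ and a negative answer for each $n\geq4$.
\end{thmintro}

The main tool is Proposition \ref{prop:Ax}. It is a characteristic $p$ form
of the argument with logarithmic differentials used by Ax \cite{Ax} and
Jouanolou \cite{Jo} in characteristic zero. For other results of
Darboux--Jouanolou type in characteristic $p$, see \cite{Bo,SR}.

The inequality of Question \ref{q:rank} does hold modulo the subgroup
$\loz_\nil(P)$ of derivations that act nilpotently on the space $P_1$ of
linear forms.

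\begin{thmintro}[Theorem \ref{thm:skew}]\label{E}
If $P$ is graded, then $[\loz(P):\loz_\nil(P)]\leq\rk_Z(P)$. Equality holds
if and only if $P\cong P_\bc$ for some $\bc$.
\end{thmintro}

The characterization of $P_\bc$ in \cite[Theorem 2.12(b,c)]{CGWZ} is the
case $\loz_\nil(P)=0$. Section \ref{sec:end} lists what remains open.

\section{Background and basic results}

Let $K$ and $Q$ be the fraction fields of $P$ and $Z$. Put $H_a=\{a,-\}$, so
that $\phi(a)=\dv H_a$. Let
\[\pi=\sum_{i<j}\{x_i,x_j\}\,\partial_i\wedge\partial_j,\qquad
\nu=dx_1\wedge\dots\wedge dx_n,\qquad E=\sum_i x_i\partial_i.\]
The $K$-span $\cH$ of the $H_a$ has even dimension $2m$. Following
\cite{TWZ}, an \emph{ozone derivation} is a Poisson derivation of $P$ that
vanishes on $Z$.

A polynomial differential form $\eta$ is \emph{primitive} if its
coefficients have no common factor. In that case $g\eta$, for $g\in K$, is
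polynomial only if $g\in P$. If $f\in P$ is irreducible, then $df\neq0$, so
$df/f$ has a pole along $f$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $Q$ is the Poisson center of $K$, it contains $K^p$, and $Z=P\cap Q$.
In particular, $Z$ is a normal domain, finite over $C$.
\item The map $f\mapsto\delta_f$ is a homomorphism on $K^\times$ with kernel
$Q^\times$, and $\loz(P)$ consists of those $\delta_f$ that preserve $P$. If
$\delta_f\in\loz(P)$, then every prime occurring in $f$ with exponent prime
to $p$ is Poisson normal.
\item $\rk_Z(P)=[K:Q]=p^r$, where $r=\dim_K\Der_Q(K)$. The space $\Der_Q(K)$
is spanned over $K$ by ozone derivations.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the first sentence of (2) follow from $a/b=ab^{p-1}/b^p$. If
$f=g^eu$ with $g$ prime and $u$ a unit at $g$, then
$\delta_f=e\delta_g+\delta_u$. Since $\delta_u$ has no pole along $g$, this
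proves the rest of (2).

Ozone derivations include the $H_a$ and are closed under commutators and
$p$th powers. By the formulas of Hochschild and Jacobson, their $K$-span is
closed under both operations. Its field of constants is $Q$. By Jacobson's
theorem \cite[IV.8]{Ja1}, a finite-dimensional $K$-space of derivations that
is closed under both operations, with field of constants $Q$, equals
$\Der_Q(K)$ and has dimension $\log_p[K:Q]$.
\end{proof}

We keep the notation $r$ from now on. Note that $\cH\subseteq\Der_Q(K)$, so
$r\geq2m$.

\subsection{Graded algebras}
Parts (1) and (2) of the next lemma are \cite[Lemma 2.2(5,6)]{CGWZ}.

\begin{lemma}\label{lem:graded}
Suppose $P$ is graded.
\begin{enumerate}
\item Each $\delta\in\loz(P)$ preserves degrees, and $P_\delta$ is spanned by
homogeneous elements.
\item If $f,g$ are homogeneous and Poisson normal, then $\delta_g(f)\in\kk f$
and $\delta_f\delta_g=\delta_g\delta_f$.
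\item If $n\geq3$, $m=1$, and $E\in\cH$, then $\pi=E\wedge v$ for a linear
vector field $v$, and $\loz(P)\subseteq\kk E+\kk v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compare the highest and the lowest degrees in $\{x_i,f\}=\delta(x_i)f$.

(2) The ratio $\{f,g\}/fg$ is additive on products in each argument and
vanishes on $p$th powers. By Lemma \ref{lem:basic}(2), we may assume that $f$
and $g$ are coprime Poisson normal primes. Then $fg$ divides $\{f,g\}$, and
the quotient has degree zero. Since $\delta_g$ is a Poisson derivation,
$[\delta_g,\delta_f](a)=\{a,\delta_g(f)/f\}=0$.

(3) Here $\pi$ spans $\bigwedge^2\cH$, so $E\wedge\pi=0$. Exactness of the
Koszul complex of $x_1,\dots,x_n$ gives $\pi=E\wedge v$ with $v$ linear. For
a homogeneous Poisson normal element $f$, we have
$\delta_f=(v(f)/f)E-(\deg f)v$. Thus $x_iv(f)/f\in P$ for all $i$, so
$v(f)/f\in\kk$.
\end{proof}

\subsection{Divisors on the center}
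Contraction is a bijection between the height one primes of $P$, of $Z$, and
of $C$. For such a prime $\fp$ of $P$, with valuation $v_\fp$, we obtain
discrete valuation rings $C_\fp\subseteq Z_\fp\subseteq P_\fp$. We have
$v_\fp(Q^\times)=e_\fp\ZZ$ with $e_\fp\in\{1,p\}$. Put
\[\cD=\{f\in K^\times: e_\fp\text{ divides }v_\fp(f)\text{ for all }\fp\}.\]
The following is a form of Samuel's descent \cite{Sa}.

\begin{lemma}\label{lem:class}
The map $f\mapsto\delta_f$ embeds $\Cl(Z)\cong\cD/Q^\times$ in $\loz(P)$. For
$f\in\cD$, the $Z$-module $P_{\delta_f}$ is isomorphic to $Q\cap f^{-1}P$,
and it is free if and only if $\delta_f=0$.
\end{lemma}

\begin{proof}
Since $P$ is factorial, $f\mapsto\sum_\fp(v_\fp(f)/e_\fp)[\fp\cap Z]$
identifies $\cD/\kk^\times$ with the divisor group of $Z$. The principal
divisors come from $Q^\times$. At each $\fp$, an element $f\in\cD$ is the
product of an element of $Q$ and a unit. So $\delta_f$ preserves every
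$P_\fp$, and therefore $P$. Finally, $P_{\delta_f}=fQ\cap P$, and
$Q\cap f^{-1}P$ is the divisorial ideal attached to the divisor of $f$.
\end{proof}

Let $S^p\subseteq R\subseteq S$ be rings. A \emph{$p$-basis} of $S$ over $R$
is a tuple $y$ whose monomials with all exponents less than $p$ form an
$R$-basis of $S$. The $dy_i$ are then a basis of $\Omega_{S/R}$.

\begin{lemma}\label{lem:pbasis}
If $R$ and $S$ are discrete valuation rings and $S$ is finite over $R$, then
$S$ has a $p$-basis over $R$.
\end{lemma}

\begin{proof}
Lift a $p$-basis of the residue field extension. If the ramification index
is $p$ rather than $1$, add a uniformizer of $S$. The resulting monomials
give a basis of $S/\mathfrak m_RS$, and $S$ is a free $R$-module.
\end{proof}

\section{The canonical module of the center}\label{sec:can}

We use two standard facts. Since $Z$ is normal, $\omega_Z$ is the module of
elements of $\bigwedge^n\Omega_{Q/\kk}$ that are regular at all height one
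primes. If $Z$ is positively graded, then it is Gorenstein if and only if it
is Cohen--Macaulay and $\omega_Z\cong Z$.

The $m$th divided power of $\pi$ is
\[\pi^{[m]}=\sum_{i_1<\dots<i_{2m}}\Pf\big(\{x_{i_a},x_{i_b}\}\big)_{a,b}\;
\partial_{i_1}\wedge\dots\wedge\partial_{i_{2m}}.\]
If $\pi=\sum_{i=1}^mu_i\wedge v_i$ for a basis $u_i,v_i$ of $\cH$, then
$\pi^{[m]}=u_1\wedge v_1\wedge\dots\wedge u_m\wedge v_m$. So $\pi^{[m]}$
spans $\bigwedge^{2m}\cH$. Lie derivatives satisfy
$\cL_D\pi^{[m]}=\cL_D\pi\wedge\pi^{[m-1]}$, since this is a polynomial
identity over $\ZZ$.

\begin{definition}\label{def:J}
Choose ozone derivations $D_1,\dots,D_{r-2m}$ giving a basis of
$\Der_Q(K)/\cH$, as we may by Lemma \ref{lem:basic}(3). An \emph{ozone
Pfaffian} of $P$ is a greatest common divisor $J$ of the coefficients of
\[\Pi=\pi^{[m]}\wedge D_1\wedge\dots\wedge D_{r-2m}.\]
\end{definition}

Next choose a $p$-basis $z_1,\dots,z_{n-r}\in Z$ of $Q$ over $K^p$. Let $h$
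be a greatest common divisor of the coefficients of the form
$dz=dz_1\wedge\dots\wedge dz_{n-r}$ on $P$. We compare both $\omega_Z$ and
$\phi$ with $h$.

\begin{lemma}\label{lem:h}
We have $h\in\cD$ and $\omega_Z\cong P_{\delta_h}$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_r$ be a $p$-basis of $K$ over $Q$, and write
$dz\wedge dy=g\nu$ with $g\in K^\times$. Fix $\fp$. By Lemma
\ref{lem:pbasis}, there are $p$-bases $z'$ of $Z_\fp$ over $C_\fp$ and $y'$
of $P_\fp$ over $Z_\fp$. Put
\[A=\det(\partial z_i/\partial z'_j)\in Q^\times,\qquad
B=\det(\partial y_i/\partial y'_j)\in K^\times.\]
Since $(z',y')$ is a $p$-basis of $P_\fp$ over $C_\fp=(P_\fp)^p$, its
differentials are a basis of $\Omega_{P_\fp/\kk}$. Now $dz=A\,dz'$ and
$dz\wedge dy=AB\,dz'\wedge dy'$. Hence
\[v_\fp(h)=v_\fp(A),\qquad v_\fp(g/h)=v_\fp(B).\]
The first equality shows that $h\in\cD$.

Taking $p$th powers shows that $y'^p$ is a $p$-basis of $C_\fp$ over
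$(Z_\fp)^p$. So $(z',y'^p)$ is a $p$-basis of $Z_\fp$ over $(Z_\fp)^p$. Write
$d_Q$ for the differential of $Q$ over $\kk$. Then
$d_Qz'\wedge d_Q(y'^p)$ generates $\omega_Z$ at $\fp$. Expanding $y_i$ in the
$p$-basis $y'$ and taking $p$th powers gives
\[d_Q(y_i^p)=\sum_j(\partial y_i/\partial y'_j)^p\,d_Q(y_j'^p).\]
Also $d_Qz_i\equiv\sum_j(\partial z_i/\partial z'_j)\,d_Qz'_j$ modulo the
span of the $d_Q(y_j'^p)$. Therefore
\[\mu:=d_Qz\wedge d_Q(y^p)=AB^p\,d_Qz'\wedge d_Q(y'^p).\]
The form $\mu$ does not depend on $\fp$. For $q\in Q$, we conclude that
$q\mu\in\omega_Z$ if and only if $qh(g/h)^p\in P$. As $(g/h)^p\in Q$, this
gives $\omega_Z\cong Q\cap h^{-1}P$. Now apply Lemma \ref{lem:class}.
\end{proof}

\begin{lemma}\label{lem:mod}
We have $\phi=\delta_J-\delta_h$.
\end{lemma}

\begin{proof}
Let $a\in P$. The Jacobi identity says that $\cL_{H_a}\pi=0$, so
$\cL_{H_a}\pi^{[m]}=0$. Moreover, $[H_a,D_i]=-H_{D_i(a)}$ lies in $\cH$, so
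its product with $\pi^{[m]}$ is zero. Thus $\cL_{H_a}\Pi=0$. Since
$\cL_{H_a}\nu=\phi(a)\nu$, the contraction $\iota_\Pi\nu$ satisfies
\[\cL_{H_a}(\iota_\Pi\nu)=\phi(a)\,\iota_\Pi\nu.\]
Both $\iota_\Pi\nu$ and $dz$ span the top exterior power of the annihilator
of $\Der_Q(K)$ in $\Omega_{K/\kk}$. Both $J^{-1}\iota_\Pi\nu$ and $h^{-1}dz$
are primitive. So $\iota_\Pi\nu=c\,(J/h)\,dz$ for some $c\in\kk^\times$. The
$z_i$ are central, so $\cL_{H_a}dz=0$. It follows that
$\{a,J/h\}=\phi(a)J/h$.
\end{proof}

\begin{theorem}\label{thm:can}
The derivation $\delta_J$ does not depend on the choices in Definition
\ref{def:J}. Both $\delta_J$ and $\phi$ lie in $\loz(P)$, and
$\omega_Z\cong P_{\delta_J-\phi}$. Moreover, $\omega_Z\cong Z$ if and only if
$\phi=\delta_J$. If $P$ is graded, then $Z$ is Gorenstein if and only if it
is Cohen--Macaulay and $\phi=\delta_J$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:class} and \ref{lem:h}, $\delta_h\in\loz(P)$. By Lemma
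\ref{lem:mod}, $\delta_J=\phi+\delta_h$. This does not involve the $D_i$, and
it preserves $P$. So $\delta_J$ and $\phi=\delta_J-\delta_h$ lie in
$\loz(P)$. The other claims follow from Lemmas \ref{lem:class} and
\ref{lem:h}.
\end{proof}

\begin{corollary}
If $\loz(P)=0$, then $P$ is unimodular and $Z$ is factorial.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:can} and Lemma \ref{lem:class}.
\end{proof}

The next corollary recovers \cite[Theorem 3.5]{CGWZ}. It also removes the
auxiliary hypothesis from \cite[Theorem 3.8]{CGWZ}.

\begin{corollary}
Let $P=P_\bc$, and let $I=\{i:\partial_i(Z)\neq0\}$. Then $Z$ is Gorenstein
if and only if $x_I=\prod_{i\in I}x_i$ is central.
\end{corollary}

\begin{proof}
The center is spanned by the monomials whose exponent vectors, modulo $p$,
lie in $M=\{u\in\FF_p^n:\bc u=0\}$. So it is free over $C$, and hence
Cohen--Macaulay. Take the $z_i$ to be monomials corresponding to a basis of
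$M$. Then $dz=(\prod z_i)\sum_Sb_S\,dx_S/x_S$, where the $b_S\in\FF_p$ are
the maximal minors of that basis. The sets $S$ with $b_S\neq0$ have union
$I$. So $h=(\prod z_i)/x_I$ and $\delta_h=-\delta_{x_I}$. Apply Lemmas
\ref{lem:class} and \ref{lem:h}.
\end{proof}

\section{Centers of graded polynomial Poisson algebras}\label{sec:centers}

In this section $P$ is graded.

\subsection{Dimension three}
We begin with a lemma that holds for every $n$.

\begin{lemma}\label{lem:log}
Suppose $r=n-1$ and $z=f_1^{a_1}\cdots f_l^{a_l}\in Z$, where $l\geq1$, the
$f_i$ are pairwise coprime irreducible forms, and $0<a_i<p$. Put
$F=f_1\cdots f_l$ and $\eta=F\,dz/z$.
\begin{enumerate}
\item If $p\nmid\deg z$, then $\eta$ is primitive.
\item If $\eta$ is primitive, then $Z=\bigoplus_{j=0}^{p-1}Cu_j$, where
$u_j=\prod_if_i^{\langle ja_i\rangle}$.
\item If $\eta$ is primitive, then $Z$ is Gorenstein if and only if
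$F\in Z$, if and only if $a_1=\dots=a_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\eta(E)=(\deg z)F$, a common prime factor of the coefficients of
$\eta$ is one of the $f_i$. But $dz/z=\sum a_i\,df_i/f_i$ has a pole along
each $f_i$.

(2) Since $[Q:K^p]=p$, we have $Q=K^p(z)=\bigoplus_jK^pu_j$. Let $\theta$ be
the $K^p$-derivation of $Q$ with $\theta(z)=z$. It acts on $K^pu_j$ by the
scalar $j$. For $b\in Z$, we have $db=(\theta(b)/F)\eta$, so
$\theta(b)\in FP$. Thus $\theta$ preserves $Z$, and $Z$ is the sum of the
eigenspaces $P\cap K^pu_j$. These equal $Cu_j$, because all exponents in
$u_j$ are less than $p$.

(3) By (2), $Z$ is Cohen--Macaulay. Since $dz=(z/F)\eta$, we may take $h=z/F$
in Lemma \ref{lem:h}. So $Z$ is Gorenstein if and only if $\delta_F=0$. If
$F\in Z$, then $dF/F=c\,dz/z$, where $c=\theta(F)/F\in P$ is a constant by
degree. Comparing poles gives $ca_i=1$ for all $i$. Conversely, if the $a_i$
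are equal, then $F$ is one of the $u_j$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $n=3$ and $\pi\neq0$. Either $Z=C$, or Lemma \ref{lem:log}(2,3) applies
to some $z$ with $\deg F\leq3$. In particular, $Z$ is Cohen--Macaulay. If
$P$ is unimodular, then $Z$ fails to be Gorenstein if and only if $p>2$ and
$P\cong P_{x_1^2x_2}$.
\end{theorem}

\begin{proof}
Here $m=1$, so $r$ is $2$ or $3$. If $r=3$, then $Z=C$. So assume $r=2$. Then
$\cH=\Der_Q(K)$ is closed under $p$th powers.

We first find $z$ with $\eta$ primitive. If $Z$ contains a nonzero form of
degree prime to $p$, remove its $p$th power factors and use Lemma
\ref{lem:log}(1). Otherwise $E$ vanishes on $Z$, so $E\in\cH$. By Lemma
\ref{lem:graded}(3), $\pi=E\wedge v$. Thus $\cH=KE+Kv$ and
$E\wedge v\wedge v^p=0$. We may add a multiple of $E$ to $v$ and put $v$ in
Jordan form. This leaves three cases.

\smallskip\noindent\textbf{Case $v$ diagonal.}
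Then $P$ is skew-symmetric, so $Z$ contains a monomial $z\neq1$ with
exponents less than $p$. The form $\eta$ is clearly primitive.

\smallskip\noindent\textbf{Case $v=x_1\partial_2+\lambda x_3\partial_3$.}
Here $v^p=\lambda^px_3\partial_3$, so $E\wedge v\wedge v^p=0$ forces
$\lambda=0$. Take $z=x_1x_3^{p-1}$, for which $\eta=x_3\,dx_1-x_1\,dx_3$.

\smallskip\noindent\textbf{Case $v=x_1\partial_2+x_2\partial_3$.}
If $p=2$, then $v^2=x_1\partial_3$ and $E\wedge v\wedge v^2\neq0$. So $p>2$.
Take $z=x_1^{p-2}q$, where $q=x_2^2-2x_1x_3$. Then $\eta=x_1\,dq-2q\,dx_1$.
Its coefficients $-2x_1^2$ and $2x_1x_3-2x_2^2$ are coprime.

\smallskip
Now consider
\[\alpha=\{x_2,x_3\}\,dx_1+\{x_3,x_1\}\,dx_2+\{x_1,x_2\}\,dx_3.\]
An element $b$ is central if and only if $db\wedge\alpha=0$, and $P$ is
unimodular if and only if $d\alpha=0$. Since $\eta$ is primitive and
$\eta\wedge\alpha=0$, we have $\alpha=J\eta$ after scaling $J$. So
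$\deg J+\deg F=3$, which proves the first assertion.

Suppose $P$ is unimodular and $Z$ is not Gorenstein. From
$0=d\alpha=d(JF)\wedge dz/z$, we get $JF\in Z$. By Lemma \ref{lem:log}(3),
$F\notin Z$, $l\geq2$, and $p>2$. So $J$ is not constant. Thus $J$ is linear,
and $F=x_1x_2$ in suitable coordinates. Now $Z$ is spanned by the monomials
with exponent vector in $\FF_p(a_1,a_2,0)$ modulo $p$. Since $Jx_1x_2\in Z$,
it follows that $J\in\kk x_1+\kk x_2$.

If $J$ involves only one variable, say $x_1$, then $(a_1,a_2)$ is
proportional to $(2,1)$. So $\alpha$ is a scalar multiple of $d(x_1^2x_2)$.
If $J$ involves both variables, then $(a_1,a_2)$ is proportional to both
$(2,1)$ and $(1,2)$. So $p=3$, and $\eta$ is a scalar multiple of
$x_1\,dx_2-x_2\,dx_1$. Linear changes of $x_1,x_2$ only rescale this form, so
we may again assume $J=x_1$. In either case, rescaling $x_3$ gives
$P\cong P_{x_1^2x_2}$.

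Conversely, let $p>2$ and $P=P_{x_1^2x_2}$. Then $z=x_1^2x_2$ is central,
$r=2$, and $\eta=2x_2\,dx_1+x_1\,dx_2$ is primitive. By Lemma
\ref{lem:log}(3), $Z$ is not Gorenstein.
\end{proof}

\begin{example}\label{ex:cusp}
Let $p>2$ and $\Omega=x_1^2x_2$. In $P_\Omega$, we have $\{x_1,x_2\}=0$ and
\[\{x_3,x_1^ax_2^b\}=(a-2b)\,x_1^{a+1}x_2^b.\]
So $x_1x_2^{(p+1)/2}$ is central. It does not lie in $C[\Omega]$, which is
the center given in \cite[Lemma 4.2]{CGWZ}. For $p=5$, the center has
$C$-basis $1$, $x_1^2x_2$, $x_1x_2^3$, $x_1^4x_2^2$, $x_1^3x_2^4$. Its Hilbert
series is
\[\frac{1+t^3+t^4+t^6+t^7}{(1-t^5)^3}.\]
The numerator is not palindromic, so $Z$ is not Gorenstein. In the notation
of Theorem \ref{thm:can}, $\phi=0$ while $\delta_J=\delta_{x_1}\neq0$.
\end{example}

\subsection{Dimension at least four}
The next lemma adapts a standard argument from modular invariant theory; see
\cite{Ke}.

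\begin{lemma}\label{lem:nonCM}
Let $D$ be a derivation of $P$, let $q>1$ be a power of $p$, and suppose
$x_i^qD=H_{b_i}$ with $b_i\in P$ for $i=1,2,3$. If $Z$ is Cohen--Macaulay,
then $D=H_b$ for some $b\in P$.
\end{lemma}

\begin{proof}
Put $a_i=x_i^q$. The elements $u_{ij}=a_ib_j-a_jb_i$ are central, and
$a_3u_{12}+a_1u_{23}+a_2u_{31}=0$. The $a_i$ are part of a homogeneous system
of parameters of $Z$, so they form a regular sequence. Hence
$u_{12}=a_1w_2-a_2w_1$ with $w_1,w_2\in Z$. Then $a_1(b_2-w_2)=a_2(b_1-w_1)$,
so $b_1-w_1=a_1b$ for some $b\in P$. This gives $a_1H_b=H_{b_1}=a_1D$.
\end{proof}

\begin{theorem}\label{thm:nonCM}
For every $p$ and every $n\geq4$, some graded $P$ has a center that is not
Cohen--Macaulay. If $n\geq5$ or $p\notin\{3,5,7\}$, then there is such a $P$
that is unimodular and has $\omega_Z\cong Z$.
\end{theorem}

\begin{proof}
Adjoining central variables replaces $Z$ by a polynomial ring over $Z$ and
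preserves unimodularity. So the following three constructions suffice.

\smallskip\noindent\textbf{Case $n=4$, any $p$.}
On $\kk[x_1,x_2,x_3,t]$, set $\{x_i,x_j\}=0$ and $\{t,x_i\}=x_i^2$. Then
$H_{x_i^{p-1}}=x_i^p\partial_t$. The derivation $\partial_t$ is not of the
form $H_b$, since no bracket has a constant term. By Lemma \ref{lem:nonCM},
$Z$ is not Cohen--Macaulay. (For the constants of $\sum x_i^2\partial_i$,
this failure is due to Posva \cite{Po2}.) The central elements
$x_1^{-1}-x_2^{-1}$ and $x_1^{-1}-x_3^{-1}$ of $K$ have independent
differentials. So $r=2$ and $J=1$. The modular derivation is
$2(x_1+x_2+x_3)\partial_t$. Thus, when $p=2$, the algebra is unimodular, and
$\omega_Z\cong Z$ by Theorem \ref{thm:can}.

\smallskip\noindent\textbf{Case $n=5$, any $p$.}
Adjoin a variable $y$ with $\{x_i,y\}=0$ and $\{t,y\}=-2(x_1+x_2+x_3)y$. Now
$\phi=0$, and Lemma \ref{lem:nonCM} applies as before. The element
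$y(x_1x_2x_3)^2$ is central, so again $r=2$ and $J=1$. Hence
$\omega_Z\cong Z$.

\smallskip\noindent\textbf{Case $n=4$, $p\geq11$.}
We use the exceptional structure of \cite{CL,Py}. On $\kk[x_0,\dots,x_3]$,
let
\[X=\sum_{i=0}^3\big(i-\tfrac74\big)x_i\partial_i,\qquad
Y=x_1\partial_0+x_2\partial_1+x_3\partial_2,\qquad\pi=X\wedge Y.\]
Since $[X,Y]=Y$, this is a Poisson structure, with $H_b=X(b)Y-Y(b)X$. We find
$\phi=-(1+\dv X)Y=0$. Since $X^p=X$ and $Y^p=0$, we have $r=2$. The brackets
$\{x_3,x_2\}=\frac54x_3^2$ and $\{x_0,x_1\}=\frac34x_1^2-\frac74x_0x_2$ are
coprime. So $J=1$ and $\omega_Z\cong Z$.

We claim that there is $c\in P$ with $X(c)=c$, $Y^{p-1}(c)=0$, and
$c\notin Y(P)$. Choose $i\in\{0,\dots,6\}$ so that $j=(p+4i-4)/7$ is an
integer. Then $i\neq1$, because $p\neq7$. Also $p\geq3i+4$. This is clear for
$p\geq23$, and $p=11,13,17,19$ give $i=0,3,2,5$. It follows that $i\leq j$
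and $3j\leq p-4$.

Let $V_k$ be the span of the monomials $x_0^{e_0}\cdots x_3^{e_3}$ of degree
$j$ with $e_1+2e_2+3e_3=k$. Then $Y(V_k)\subseteq V_{k+1}$, and $V_k=0$ unless
$0\leq k\leq3j$. So $Y^{p-1}(V_i)=0$. Moreover, $X$ acts on $V_i$ by
$i-7j/4=1\in\kk$. For $0\leq k\leq j$, the dimension of $V_k$ is the number
of partitions of $k$ into parts at most $3$. For $k=0,\dots,6$ these numbers
are $1,1,2,3,4,5,7$. Thus $\dim V_i>\dim V_{i-1}$, and any
$c\in V_i\setminus Y(V_{i-1})$ proves the claim.

The set $I=Y^{p-1}(P)$ is an ideal of the ring $\ker Y$. Suppose $x_k$ is
nonzero at a point $\xi$, for some $k\geq1$. For $w=x_{k-1}-x_{k-1}(\xi)$, the
value of $Y^{p-1}(w^{p-1})$ at $\xi$ is $(p-1)!\,x_k(\xi)^{p-1}\neq0$. By the
Nullstellensatz, $x_1^q,x_2^q,x_3^q\in I$ for a large power $q$ of $p$. For
any $s\in P$,
\[Y^{p-1}(s)\,c=Y\Big(\sum_{k=0}^{p-2}(-1)^kY^{p-2-k}(s)\,Y^k(c)\Big),\]
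because $Y^{p-1}(c)=0$. Hence $x_k^qc=Y(b_k)$ with $b_k\in P$, for $k=1,2,3$.
Since $Y$ raises $X$-eigenvalues by one, we may assume $X(b_k)=0$. Then
$H_{-b_k}=x_k^q\,cX$. But $cX=H_b$ would give $c=-Y(b)$. By Lemma
\ref{lem:nonCM}, $Z$ is not Cohen--Macaulay.
\end{proof}

\begin{corollary}
Every unimodular graded structure in $n$ variables has a Gorenstein center
if and only if $n\leq2$ or $(n,p)=(3,2)$.
\end{corollary}

\begin{proof}
If $n\leq2$, then $Z$ is $P$ or $C$. For $n=3$, use Theorem \ref{thm:three}.
For $n\geq4$, use Theorem \ref{thm:nonCM} when $p=2$, and adjoin central
variables to $P_{x_1^2x_2}$ when $p>2$.
\end{proof}

\section{The order of the log-ozone group}\label{sec:order}

\subsection{Logarithmic forms}
Let $K_0$ be a finitely generated extension of an algebraically closed field
$k_0$ of characteristic $p$. A \emph{logarithmic form} is an element
$df/f\in\Omega_{K_0/k_0}$ with $f\in K_0^\times$. The following lemma is
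classical, and goes back to Cartier.

\begin{lemma}\label{lem:Cartier}
Let $\mathfrak g\subseteq\Der_{k_0}(K_0)$ be closed under $p$th powers.
Logarithmic forms whose restrictions to $\mathfrak g$ are linearly
independent over $\FF_p$ have restrictions that are linearly independent over
$k_0$.
\end{lemma}

\begin{proof}
Take a shortest relation $\sum c_aD(f_a)/f_a=0$, valid for all
$D\in\mathfrak g$, with $c_a\in k_0$ and $c_1=1$. Apply it to $D^p$, and use
Jacobson's identity
\[D^p(f)/f=(D(f)/f)^p+D^{p-1}(D(f)/f).\]
We obtain $\sum c_a(D(f_a)/f_a)^p=0$, so $\sum c_a^{1/p}D(f_a)/f_a=0$. By
minimality, $c_a^{1/p}=c_a$ for all $a$. So the relation is over $\FF_p$.
\end{proof}

\begin{proposition}\label{prop:Ax}
Let $L$ be a finite group of logarithmic forms, and let $U$ be a
$K_0$-subspace of $\Omega_{K_0/k_0}$ with $L\cap U=0$. Then
\[\dim_{k_0}(k_0L\cap U)\leq\dim_{K_0}U.\]
\end{proposition}

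\begin{proof}
Suppose not. Choose $\xi_0,\dots,\xi_\rho\in k_0L\cap U$ that are independent
over $k_0$ and dependent over $K_0$, with $\rho$ minimal. Then $\rho\geq1$,
the forms $\xi_1,\dots,\xi_\rho$ are independent over $K_0$, and
\[g_0\xi_0+g_1\xi_1+\dots+g_\rho\xi_\rho=0\]
with $g_0=1$ and $g_i\in K_0$. The $g_i$ are independent over $k_0$.
Otherwise, expanding them in a basis of their span would give a relation
among fewer $k_0$-independent elements of $k_0L\cap U$.

Inside an algebraic closure of $K_0$, let $k_1$ be the algebraic closure of
$k_0(g_1,\dots,g_\rho)$, and let $K_1=K_0k_1$. Let $W$ be the kernel of the
surjection
\[\Omega_{K_0/k_0}\otimes_{K_0}K_1\longrightarrow\Omega_{K_1/k_1}.\]
Since $k_0$ and $k_1$ are perfect, the two sides have dimensions equal to the
transcendence degrees of $K_0/k_0$ and $K_1/k_1$. Hence
$\dim_{K_1}W\leq\rho$.

Put $L'=L\cap W$. By Lemma \ref{lem:Cartier}, $k_0L=L\otimes_{\FF_p}k_0$, and
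the map $(L/L')\otimes_{\FF_p}k_1\to\Omega_{K_1/k_1}$ is injective. Let
$\bar\xi_i$ be the image of $\xi_i$ in $(L/L')\otimes k_0$. Since $g_i\in k_1$,
our relation gives $\sum g_i\bar\xi_i=0$ in $(L/L')\otimes k_1$. The $g_i$ are
independent over $k_0$, so every $\bar\xi_i$ is zero.

Thus $\xi_i\in k_0L'\subseteq W$, and in particular $L'\neq0$. The forms
$\xi_1,\dots,\xi_\rho$ are independent over $K_1$, so they span $W$.
Therefore $L'\subseteq W\subseteq U\otimes_{K_0}K_1$. This gives
$L'\subseteq U$, contradicting $L\cap U=0$.
\end{proof}

\subsection{The sharp bound}

\begin{theorem}\label{thm:bound}
Let $n\geq2$. If every $\{x_i,x_j\}$ has degree at most $d$, where $d\geq1$,
then
\[\dim_{\FF_p}\loz(P)\leq\binom{n+d-1}{n}+n-2.\]
If $P$ is graded, then $\dim_{\FF_p}\loz(P)\leq\max(n,2n-3)$.
\end{theorem}

\begin{proof}
Let $\delta_{f_1},\dots,\delta_{f_N}\in\loz(P)$ be independent over $\FF_p$,
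with $N\geq1$. For $c\in\kk^N$, put
\[\xi_c=\sum c_a\,df_a/f_a,\qquad\delta_c=\sum c_a\delta_{f_a}.\]
Then $\xi_c(H_b)=\delta_c(b)$ for all $b\in P$. Since $\kk$ is infinite,
there is a linear form $t$ with $\delta_c(t)\neq0$ for every nonzero
$c\in\FF_p^N$. Let
\[V_0=\{c\in\kk^N:\delta_c=0\},\qquad V_t=\{c\in\kk^N:\delta_c(t)=0\}.\]
We claim that
\begin{equation}\label{eq:V}
\dim V_0\leq n-2m,\qquad\dim V_t\leq n-2.
\end{equation}

For the first inequality, apply Proposition \ref{prop:Ax} to $K/\kk$, with
$L=\{\xi_c:c\in\FF_p^N\}$ and with $U$ the annihilator of $\cH$. The map
$c\mapsto\xi_c$ is injective on $\kk^N$ by Lemma \ref{lem:Cartier}, and it
sends $V_0$ into $U$.

For the second, choose coordinates with $t=x_1$. Let $k_0$ be the algebraic
closure of $\kk(t)$, and let $K_0=k_0(x_2,\dots,x_n)$. Then $H_t$ extends to
a nonzero $k_0$-derivation of $K_0$. Its annihilator
$U\subseteq\Omega_{K_0/k_0}$ has dimension $n-2$. By the choice of $t$, the
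group $L$ embeds in $\Omega_{K_0/k_0}$ and meets $U$ trivially. By Lemma
\ref{lem:Cartier}, $V_t\otimes_\kk k_0$ embeds in $k_0L\cap U$. So
Proposition \ref{prop:Ax} applies again, and \eqref{eq:V} follows.

Each $\delta_c(t)$ has degree less than $d$, so \eqref{eq:V} gives the first
assertion.

Now let $P$ be graded. Then $\fa=\{\delta_c:c\in\kk^N\}$ is a commuting space
of endomorphisms of $P_1$, by Lemma \ref{lem:graded}, and
\[N=\dim\fa t+\dim V_t.\]
This gives $N\leq2$ when $n=2$. Let $n\geq3$. If $\fa t\neq P_1$, then
$N\leq(n-1)+(n-2)=2n-3$.

Suppose instead that $\fa t=P_1$. An endomorphism of $P_1$ commuting with
$\fa$ is then determined by its value on $t$. It follows that $V_t=V_0$ and
that $E\in\fa\subseteq\cH$. If $m=1$, then Lemma \ref{lem:graded}(3) gives
$\dim\fa\leq2<n$, which is impossible. So $m\geq2$, and \eqref{eq:V} gives
$N\leq n+(n-4)$.
\end{proof}

The bound is attained by Poisson Ore extensions built from Lotka--Volterra
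vector fields. These belong to the families associated with trees in
\cite{KQM}.

\begin{example}\label{ex:sharp}
Let $n\geq3$, and choose $c_1,\dots,c_{n-1}\in\kk$ linearly independent over
$\FF_p$. On $P=\kk[x_1,\dots,x_{n-1},t]$, set $\{x_i,x_j\}=0$ and
\[\{t,x_1\}=c_1x_1^2,\qquad
\{t,x_i\}=x_i\big(c_1x_1+c_i(x_i-x_1)\big)\quad(i\geq2).\]
The elements $x_1$, $x_i$, and $x_i-x_1$ are Poisson normal. Their log-ozone
derivations send $t$, respectively, to
\[c_1x_1,\qquad c_1x_1+c_i(x_i-x_1),\qquad c_1x_1+c_ix_i.\]
The $\FF_p$-span of these linear forms has basis $c_1x_1$ together with
$c_ix_1$ and $c_ix_i$ for $2\leq i\leq n-1$. By Theorem \ref{thm:bound},
$|\loz(P)|=p^{2n-3}$.
\end{example}

\begin{corollary}\label{cor:rank}
The inequality $|\loz(P)|\leq\rk_Z(P)$ holds for all graded $P$ in $n$
variables if and only if $n\leq3$.
\end{corollary}

\begin{proof}
For $n\geq4$, Example \ref{ex:sharp} has $|\loz(P)|>p^n\geq\rk_Z(P)$. Let
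$n\leq3$. If $\pi=0$, then $\loz(P)=0$. If $r=n$, use Theorem
\ref{thm:bound}.

It remains to exclude $N=3$ when $n=3$ and $r=2$, in the notation of that
proof. Here $\cH$ is closed under $p$th powers, so $V_0=0$ by Lemma
\ref{lem:Cartier}. Thus $\dim\fa=3$. By Schur's theorem \cite{Ja2}, a
commuting space of $3\times3$ matrices has dimension at most $3$. So
$E\in\fa$, and Lemma \ref{lem:graded}(3) gives $\dim\fa\leq2$, a
contradiction.
\end{proof}

\subsection{Skew-symmetric Poisson algebras}
Let $P_{\loz}=\sum_{\delta\in\loz(P)}P_\delta$. The following proof refines
the eigenvector arguments of \cite[Section 2]{CGWZ}.

\begin{theorem}\label{thm:skew}
Suppose $P$ is graded. Then
\[[\loz(P):\loz_\nil(P)]\leq\rk_Z(P_{\loz})\leq\rk_Z(P),\]
and the following are equivalent:
\begin{enumerate}
\item[(a)] $P$ is isomorphic to some $P_\bc$ as a graded Poisson algebra.
\item[(b)] $[\loz(P):\loz_\nil(P)]=\rk_Z(P)$.
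\item[(c)] $\rk_Z(P_{\loz})=\rk_Z(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements of $\loz(P)$ commute, so $P_1$ is a sum of generalized joint
eigenspaces. Let $\chi\colon\loz(P)\to\kk$ run over the joint eigenvalues.
Then $\loz_\nil(P)=\bigcap_\chi\ker\chi$. For each $\chi$, choose a joint
eigenvector $y_\chi\in P_1$. Every Poisson normal element $f$ satisfies
\[y_\chi^{-1}\{y_\chi,f\}=\chi(\delta_f)f.\]
So $f$ is a joint eigenvector of the $Q$-linear operators
$y_\chi^{-1}H_{y_\chi}$ on $K$. Distinct cosets of $\loz_\nil(P)$ give
distinct systems of eigenvalues. Poisson normal elements representing
distinct cosets are therefore independent over $Q$. This proves the
inequalities, and also (b) $\Rightarrow$ (c).

(a) $\Rightarrow$ (b) Choose monomials forming a $Q$-basis of $K$. Their
log-ozone derivations are diagonal on $P_1$, and are distinct by Lemma
\ref{lem:basic}(2). So they lie in distinct cosets of $\loz_\nil(P)$.

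(c) $\Rightarrow$ (a) Here $K$ is spanned over $Q$ by homogeneous Poisson
normal elements. By Lemma \ref{lem:graded}(2), these are joint eigenvectors
for the $Q$-linear action of $\loz(P)$. Suppose two of them, $f$ and $f'$,
have the same eigenvalues. Then $\{f/f',g\}=0$ for every Poisson normal $g$,
so $f/f'\in Q$. Thus $K$ is a direct sum of joint eigenspaces, each of the
form $Qf$. The invariant subspace $P_1$ then has a basis of joint
eigenvectors $x_i'\in Qf_i$. Since $\delta_{x_i'}=\delta_{f_i}\in\loz(P)$, we
get $\{x_j',x_i'\}=\delta_{f_i}(x_j')\,x_i'\in\kk x_i'x_j'$.
\end{proof}

\section{Comments and questions}\label{sec:end}

Theorem \ref{thm:can} reduces the Gorenstein problem for graded algebras to
the Cohen--Macaulay problem. We have solved the latter only for $n\leq3$ and
under the hypotheses of Lemma \ref{lem:log}.

\begin{question}
For $n\geq4$, which graded polynomial Poisson algebras have a
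Cohen--Macaulay center?
\end{question}

Theorem \ref{thm:nonCM} leaves three characteristics undecided in the
unimodular case.

\begin{question}
Let $p\in\{3,5,7\}$. Is there a unimodular graded structure in four variables
whose center is not Cohen--Macaulay?
\end{question}

Finally, Example \ref{ex:sharp} is only one family attaining the bound of
Theorem \ref{thm:bound}.

\begin{question}
Which graded algebras in $n\geq4$ variables have $|\loz(P)|=p^{2n-3}$?
\end{question}

\begin{thebibliography}{CGWZ2}

\bibitem[AA]{AA} A.~G. Aramova and L.~L. Avramov, \emph{Singularities of
quotients by vector fields in characteristic $p$}, Math. Ann. \textbf{273}
(1986), 629--645.

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2)
\textbf{93} (1971), 252--268.

\bibitem[Bo]{Bo} P.~Bonnet, \emph{Invariant hypersurfaces for derivations in
positive characteristic}, arXiv:math/0602338.

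\bibitem[CL]{CL} D.~Cerveau and A.~Lins Neto, \emph{Irreducible components of
the space of holomorphic foliations of degree two in $\mathbf{CP}(n)$,
$n\geq3$}, Ann. of Math. (2) \textbf{143} (1996), 577--612.

\bibitem[CGWZ1]{CGWZ3} K.~Chan, J.~Gaddis, R.~Won, and J.~J. Zhang,
\emph{Ozone groups of Artin--Schelter regular algebras satisfying a
polynomial identity}, arXiv:2312.13014.

\bibitem[CGWZ2]{CGWZ} K.~Chan, J.~Gaddis, R.~Won, and J.~J. Zhang,
\emph{Log-ozone groups and centers of polynomial Poisson algebras},
arXiv:2507.06940 (July 2025).

\bibitem[Ja1]{Ja1} N.~Jacobson, \emph{Lectures in abstract algebra, III},
Van Nostrand, 1964.

\bibitem[Ja2]{Ja2} N.~Jacobson, \emph{Schur's theorems on commutative
matrices}, Bull. Amer. Math. Soc. \textbf{50} (1944), 431--436.

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Math. 708, Springer, 1979.

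\bibitem[KQM]{KQM} P.~H. van der Kamp, G.~R.~W. Quispel, and D.~I. McLaren,
\emph{Trees and superintegrable Lotka--Volterra families}, arXiv:2311.15169.

\bibitem[Ke]{Ke} G.~Kemper, \emph{On the Cohen--Macaulay property of modular
invariant rings}, J. Algebra \textbf{215} (1999), 330--351.

\bibitem[Pe]{Pe} J.~V. Pereira, \emph{An analogous of Jouanolou's theorem in
positive characteristic}, arXiv:math/0009019.

\bibitem[Po1]{Po1} Q.~Posva, \emph{On the singularities of quotients by
$1$-foliations}, Nagoya Math. J. \textbf{261} (2026), e6.

\bibitem[Po2]{Po2} Q.~Posva, \emph{Pathological MMP singularities as
$\alpha_p$-quotients}, arXiv:2501.01179.

\bibitem[Py]{Py} B.~Pym, \emph{Quantum deformations of projective
three-space}, Adv. Math. \textbf{281} (2015), 1216--1241.

\bibitem[Sa]{Sa} P.~Samuel, \emph{Classes de diviseurs et d\'eriv\'ees
logarithmiques}, Topology \textbf{3} (1964), suppl.~1, 81--96.

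\bibitem[SR]{SR} E.~de Almeida Santos and S.~Rodrigues, \emph{Positive
characteristic Darboux--Jouanolou integrability of differential forms},
arXiv:2102.00520.

\bibitem[TWZ]{TWZ} X.~Tang, X.~Wang, and J.~J. Zhang, \emph{Twists of graded
Poisson algebras and related properties}, J. Geom. Phys. (2025).

\end{thebibliography}

\end{document}
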